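\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tsfC}{\widetilde{\mathsf{C}}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\bil}[1]{\langle #1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}


\title[Geometric construction of $U(\fn)$ by a dimension count]
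{The geometric construction of $U(\fn)$ for affine Kac-Moody algebras
by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo Gómez and Geiss showed that in affine type $\tsfC_n$, with minimal
symmetrizer, the generalized composition algebra of $H_\CC(C,D,\Omega)$ is the
enveloping algebra of the positive part $\fn$ of the Kac-Moody algebra.
We give a short proof, which applies to all affine types and all symmetrizers.
Every proper graded quotient of $\fn$ is finite dimensional, and a dimension
count shows that the Lie algebra of primitive elements is not.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm

\section{Introduction}

\subsection{Context and main result}
Fix a symmetrizable generalized Cartan matrix $C\in\ZZ^{I\times I}$, a
symmetrizer $D$ and an acyclic orientation $\Omega$. Geiss, Leclerc and Schröer
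attached to these data a finite dimensional algebra
$H=H_\CC(C,D,\Omega)$~\cite{GLS1} and a convolution algebra $\cM(H)$ of
constructible functions on locally free $H$-modules~\cite{GLS3}. The latter has
one generator $\theta_i$ for each $i\in I$. If $\fn$ denotes the positive part
of the Kac-Moody algebra of $C$, then sending the Chevalley generator $e_i$ to
$\theta_i$ defines a surjection
\[
  \pi_H\colon U(\fn)\to\cM(H).
\]
They conjectured that $\pi_H$ is injective, and proved this in finite type.
For path algebras, that is, for $C$ symmetric and $D$ the identity, it is a
theorem of Schofield~\cite{Scf} and Lusztig~\cite{Lu}.

Castillo Gómez and Geiss~\cite[Thm.~1.1]{CG} settled type $\tsfC_n$ with minimal
symmetrizer. They classify the locally free strings, and then construct
primitive elements root by root with the help of Haupt's formula~\cite{Haupt}.
More recently, Fei~\cite[Thm.~D, App.~A]{Fei} proved the whole conjecture by
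passing through an auxiliary acyclic quiver. Shi~\cite[Sec.~4]{Shi} gives a
closely related argument for generalized preprojective algebras: a torus action
compares flags of locally free modules with flags of quiver representations,
and injectivity is drawn from the Schofield-Lusztig theorem by means of a
folding embedding. The following statement is therefore known, and our
contribution is its proof.

\begin{Thm}\label{thm:main}
If $C$ is of affine type, then $\pi_H\colon U(\fn)\to\cM(H)$ is an isomorphism,
whatever the symmetrizer $D$ and the acyclic orientation $\Omega$.
\end{Thm}

The theorem of Castillo Gómez and Geiss is the case $C=\tsfC_n$ and
$D=\diag(2,1,\ldots,1,2)$, see Example~\ref{expl:C}.

Our proof needs no information on indecomposable modules, no auxiliary quiver,
and no previously known case of the conjecture, not even that of path algebras.
It rests on the construction of $\cM(H)$ as a Hopf algebra and on the textbook
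description of $\fn$ by loops. In exchange, it says nothing about indefinite
types, and it does not produce the explicit basis of primitive elements found
in~\cite[Thm.~4.2]{CG}.

\subsection{Outline of the proof}
As in~\cite{GLS3} and~\cite{CG}, one has to show that the surjection from $\fn$
onto the Lie algebra $\cP(H)$ of primitive elements has no kernel. In affine
type, a non-zero graded ideal of $\fn$ has finite codimension
(Lemma~\ref{lem:ideal}). So there is no need to inspect each root space: it is
enough to know that $\cP(H)$ is infinite dimensional.

This follows from two facts about supports. First, $\cM(H)$ contains the
function with value $1$ on all locally free modules of a given rank vector
$\beta$ (Lemma~\ref{lem:one}). Second, a product of two homogeneous functions
vanishes on a generic module if the Euler form is negative on their degrees
(Lemma~\ref{lem:count}). Suppose that $\cP(H)$ had a finite homogeneous basis,
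and order it by increasing defect. For a suitable large $\beta$, the second fact
would apply to every ordered monomial of degree $\beta$. These monomials span
$\cM_\beta(H)$, so this contradicts the first fact.

Each of the three lemmas has a classical origin. Lemma~\ref{lem:ideal} is a
well-known property of loop algebras. For quivers, the functions of
Lemma~\ref{lem:one} are a basic tool of Reineke~\cite{Rei}, and
Lemma~\ref{lem:count} is the count of subrepresentations used by
Schofield~\cite[Sec.~3]{ScGen}; see~\cite{GLS2} for related counts over $H$.
The defect goes back to Dlab and Ringel~\cite{DR}, and it also organizes the
proof in~\cite{CG}. We prove the three lemmas in full.

\subsection*{Conventions}
Modules are finite dimensional over $\CC$, and $0\in\NN$. The standard basis of
$\ZZ^I$ is $(\alpha_i)_{i\in I}$. From now on, $C$ is of affine type.

\section{Preliminary material}

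\subsection{Locally free modules}\label{ssec:lf}
Write $C=(c_{ij})$ and $D=\diag(c_i)$, so that $c_ic_{ij}=c_jc_{ji}$. Whenever
$c_{ij}<0$, exactly one of the pairs $(i,j)$ and $(j,i)$ lies in $\Omega$, and
$\Omega$ has no other elements. We view $(i,j)\in\Omega$ as an arrow $j\to i$.
These arrows form no oriented cycle.

Put $H_i:=\CC[\varepsilon_i]/(\varepsilon_i^{c_i})$. All we need to know about
$H$ is the description of its modules in~\cite[Prp.~5.1]{GLS1}
and~\cite[Sec.~3.2]{GLS3}. For each $(i,j)\in\Omega$ there is an
$H_i$-$H_j$-bimodule ${}_iH_j$, free of rank $-c_{ij}$ over $H_i$. An $H$-module
$M$ amounts to a family of $H_i$-modules $M(i)$ together with arbitrary
$H_i$-linear maps
\[
  M_{ij}\colon {}_iH_j\otimes_{H_j}M(j)\to M(i),\qquad (i,j)\in\Omega.
\]
It is \emph{locally free} with \emph{rank vector} $\beta\in\NN^I$ if
$M(i)\cong H_i^{\beta_i}$ for all $i$. The locally free module with rank vector
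$\alpha_i$ is denoted by $E_i$. Every point of the vector space
\[
  R(\beta):=\prod_{(i,j)\in\Omega}
  \Hom_{H_i}\bigl({}_iH_j\otimes_{H_j}H_j^{\beta_j},\,H_i^{\beta_i}\bigr)
\]
is a locally free module with rank vector $\beta$.

Since $H_i$ is self-injective and local, a free submodule of a free $H_i$-module
is a direct summand with a free complement.

\subsection{Euler form and defect}
The \emph{Euler form} on $\ZZ^I$ is given by
\begin{equation}\label{eq:euler}
  \bil{\gamma,\gamma'}:=\sum_{i\in I}c_i\gamma_i\gamma'_i
  -\sum_{(i,j)\in\Omega}c_i|c_{ij}|\,\gamma_j\gamma'_i .
\end{equation}
It satisfies $\bil{\gamma,\gamma'}+\bil{\gamma',\gamma}=\gamma^tDC\gamma'$.
As $C$ is affine, we can fix a vector $\rho$ with positive integer entries and
$C\rho=0$, see~\cite[Thm.~4.8]{Kac}. The \emph{defect} of $\gamma\in\ZZ^I$ is
the integer
\begin{equation}\label{eq:defect}
  d(\gamma):=\bil{\gamma,\rho}=-\bil{\rho,\gamma}.
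\end{equation}
In particular, $d(\rho)=0$. If $s\in I$ is a sink, meaning that no arrow starts
at $s$, then $d(\alpha_s)=c_s\rho_s>0$.

\subsection{Loop algebras}
The Lie algebra $\fn$ is generated by the $e_i$ subject to the Serre relations,
and it is $\NN^I$-graded by $\deg e_i=\alpha_i$.
By~\cite[Thms.~7.4, 8.3 and 9.11]{Kac} there are a finite dimensional simple Lie
algebra $\fs$, a grading $\fs=\bigoplus_{\bar m\in\ZZ/r\ZZ}\fs_{\bar m}$ with
$r\in\{1,2,3\}$, and a subalgebra $\fu\subset\fs_{\bar 0}$ such that
\begin{equation}\label{eq:loop}
  \fn\;\cong\;\fu\oplus\bigoplus_{m\geq 1}\fs_{\bar m}\,t^m
  \;\subset\;\fs\otimes\CC[t].
\end{equation}
Each homogeneous component of $\fn$ lies in one of these summands.

\begin{Expl}\label{expl:C}
In type $\tsfC_n$, with $n\geq 2$, we have $I=\{0,\ldots,n\}$ and
$c_{10}=c_{n-1,n}=-2$. The other entries $c_{i,i\pm1}$ equal $-1$, and
$c_{ij}=0$ for $|i-j|>1$. The diagram is a path, so all its orientations are
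acyclic. For the minimal symmetrizer $D=\diag(2,1,\ldots,1,2)$ one has
${}_iH_j=H_i\otimes_\CC H_j$, and $M_{ij}$ is just a $\CC$-linear map
$M(j)\to M(i)$. Moreover, we can take $\rho=(1,2,\ldots,2,1)$,
and~\eqref{eq:loop} holds with $r=1$ and $\fs=\mathfrak{sp}_{2n}$.
\end{Expl}

\begin{Lem}\label{lem:ideal}
Every non-zero $\NN^I$-graded ideal $\fk$ of $\fn$ has finite codimension.
\end{Lem}

\begin{proof}
Let $V_{\bar m}$ be the space of those $x\in\fs_{\bar m}$ for which $xt^m\in\fk$
for all large $m$ in the class $\bar m$, and put
$V:=\bigoplus_{\bar m}V_{\bar m}$. If $xt^m\in\fk$ for a single $m$, and
$y\in\fs_{\bar l}$, then
\[
  [y,x]\,t^{l+m}=[yt^l,xt^m]\in\fk
\]
for every $l\geq 1$ in the class $\bar l$. Hence $xt^m\in\fk$ implies
$[\fs,x]\subset V$, and in particular $V$ is an ideal of $\fs$. Being graded and
non-zero, $\fk$ contains some $xt^m\neq 0$. As $\fs$ is simple, we get
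$0\neq[\fs,x]\subset V$, and then $V=\fs$. Since $\dim\fs<\infty$, it follows
that $\fs_{\bar m}t^m\subset\fk$ for all large $m$.
\end{proof}

\subsection{Algebras of constructible functions}
Isomorphism invariant constructible functions on the module varieties of $H$
are multiplied by the rule
\[
  (\phi*\phi')(M)=\int_{Y\subset M}\phi(Y)\,\phi'(M/Y)\,d\chi .
\]
Here $Y$ runs over the submodules of $M$, and $\chi$ is the Euler characteristic
with compact support. The unit is the characteristic function of the zero
module. Let $\theta_i$ be the characteristic function of the isomorphism class
of $E_i$. The algebra $\cM(H)=\bigoplus_{\beta\in\NN^I}\cM_\beta(H)$ is generated
by the $\theta_i$ and graded by $\deg\theta_i=\alpha_i$. The next statement
collects Lemma~4.2, Proposition~4.7, Corollary~4.10 and Section~4.5
of~\cite{GLS3}.

\begin{Thm}[Geiss-Leclerc-Schröer]\label{thm:GLS}\leavevmode
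\begin{itemize}
\item[(a)] A function in $\cM_\beta(H)$ can be non-zero only on locally free
modules with rank vector $\beta$.
\item[(b)] $\cM(H)$ is a Hopf algebra. Its primitive elements form a graded Lie
algebra $\cP(H)$, and the inclusion induces an isomorphism
$U(\cP(H))\to\cM(H)$.
\item[(c)] The algebra homomorphism $\pi_H$ restricts to a surjection
$\fn\to\cP(H)$ of graded Lie algebras.
\end{itemize}
\end{Thm}

\section{Rank vectors and supports}

\subsection{Characteristic functions}
For $\beta\in\NN^I$, let $\II_\beta$ be the characteristic function of the set
of all locally free modules with rank vector $\beta$.

\begin{Lem}\label{lem:one}
We have $\II_\beta\in\cM_\beta(H)$ for all $\beta\in\NN^I$.
\end{Lem}

\begin{proof}
The function $\II_0$ is the unit. Let $\beta\neq 0$. Since $\Omega$ is acyclic,
there is a vertex $i$ with $\beta_i>0$ such that $\beta_j=0$ for all arrows
$i\to j$. By induction, it suffices to prove
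\[
  \theta_i*\II_{\beta-\alpha_i}=\beta_i\,\II_\beta .
\]
Extensions of free modules are free, so both sides vanish on $M$ unless $M$ is
locally free with rank vector $\beta$. In that case, by the choice of $i$, the
submodules of $M$ isomorphic to $E_i$ are precisely the free $H_i$-submodules of
rank one in $M(i)\cong H_i^{\beta_i}$. Each of them has a locally free quotient,
by Section~\ref{ssec:lf}. The left hand side is thus the Euler characteristic of
the set of these submodules.

Such a submodule is generated by a vector with an invertible coordinate, and it
has exactly one generator whose first invertible coordinate equals $1$. Sorting
by the position of this coordinate divides the set into $\beta_i$ affine spaces.
So its Euler characteristic is $\beta_i$.
\end{proof}

\subsection{Products which vanish generically}

\begin{Lem}\label{lem:count}
Let $\gamma,\gamma'\in\NN^I$ with $\bil{\gamma,\gamma'}<0$. For
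$\phi\in\cM_\gamma(H)$ and $\phi'\in\cM_{\gamma'}(H)$, the product $\phi*\phi'$
vanishes on a dense open subset of $R(\gamma+\gamma')$.
\end{Lem}

\begin{proof}
Put $\beta:=\gamma+\gamma'$, and write $H_i^{\beta_i}=U_i\oplus U'_i$ with $U_i$
and $U'_i$ free of ranks $\gamma_i$ and $\gamma'_i$. The group
$G:=\prod_i\GL_{\beta_i}(H_i)$ acts on $R(\beta)$ by change of basis. Let
$P\subset G$ be the stabilizer of $U=(U_i)_{i\in I}$, and let $S\subset R(\beta)$
be the linear subspace of those modules which have $U$ as a submodule. Clearly,
$S$ is stable under $P$.

The group $P$ is defined by the vanishing of the blocks $U_i\to U'_i$, and $S$ by
the vanishing of the blocks ${}_iH_j\otimes_{H_j}U_j\to U'_i$. Counting
dimensions over $\CC$, we find
\[
  \codim_G P=\sum_{i\in I}c_i\gamma_i\gamma'_i,\qquad
  \codim_{R(\beta)}S=\sum_{(i,j)\in\Omega}c_i|c_{ij}|\,\gamma_j\gamma'_i .
\]
The morphism $G\times S\to R(\beta)$, $(g,M)\mapsto g\cdot M$, is constant on the
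orbits of the free $P$-action $p\cdot(g,M)=(gp^{-1},p\cdot M)$. Its non-empty
fibres therefore have dimension at least $\dim P$, and~\eqref{eq:euler} gives
\[
  \dim\overline{G\cdot S}\;\leq\;\dim G-\dim P+\dim S
  \;=\;\dim R(\beta)+\bil{\gamma,\gamma'}\;<\;\dim R(\beta).
\]

Now let $M\in R(\beta)$ with $(\phi*\phi')(M)\neq 0$. Then $\phi(Y)\neq 0$ for
some submodule $Y$ of $M$. By Theorem~\ref{thm:GLS}~(a), $Y$ is locally free with
rank vector $\gamma$. Each $Y(i)$ has a free complement in $H_i^{\beta_i}$, so
$Y=gU$ for some $g\in G$. This means that $M\in G\cdot S$. Hence $\phi*\phi'$
vanishes outside the proper closed subset $\overline{G\cdot S}$.
\end{proof}

\section{Main result}

\subsection{Primitive elements}

\begin{Prop}\label{prp:infinite}
The Lie algebra $\cP(H)$ is infinite dimensional.
\end{Prop}

\begin{proof}
Suppose that $\cP(H)$ has a finite basis $p_1,\ldots,p_N$. We may take it
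homogeneous, of degrees $\gamma^1,\ldots,\gamma^N\in\NN^I$, and numbered so that
\[
  d(\gamma^1)\leq d(\gamma^2)\leq\cdots\leq d(\gamma^N).
\]
Choose a sink $s$ and an integer $k\geq 0$ such that
\[
  k>\bil{\alpha_s-\gamma^l,\gamma^l}\qquad\text{for } l=1,\ldots,N.
\]
Put $\beta:=k\rho+\alpha_s$. Then $d(\beta)=d(\alpha_s)>0$.

By Lemma~\ref{lem:one}, Theorem~\ref{thm:GLS}~(b) and the
Poincaré-Birkhoff-Witt theorem, $\II_\beta$ is a linear combination of monomials
$p_{l_1}*\cdots*p_{l_m}$ of degree $\beta$ with $l_1\leq\cdots\leq l_m$. Consider
one of them, and write it as $\phi*p_l$ with $l=l_m$ and
$\phi\in\cM_{\beta-\gamma^l}(H)$. The defects of its factors add up to
$d(\beta)>0$, and the last one is the largest. Thus $d(\gamma^l)\geq 1$,
and~\eqref{eq:defect} yields
\[
  \bil{\beta-\gamma^l,\gamma^l}
  =-k\,d(\gamma^l)+\bil{\alpha_s-\gamma^l,\gamma^l}<0 .
\]
By Lemma~\ref{lem:count}, the monomial vanishes on a dense open subset of the
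vector space $R(\beta)$. Only finitely many monomials occur, so they have a
common zero in $R(\beta)$. This is absurd, because $\II_\beta$ takes the value
$1$ at every point of $R(\beta)$.
\end{proof}

\subsection{Proof of the Main Theorem}
The kernel of the surjection $\fn\to\cP(H)$ from Theorem~\ref{thm:GLS}~(c) is a
graded ideal. It has infinite codimension by Proposition~\ref{prp:infinite}, so
it is zero by Lemma~\ref{lem:ideal}. Thus $\fn\to\cP(H)$ is an isomorphism of Lie
algebras. By Theorem~\ref{thm:GLS}~(b), the map $\pi_H$ is the composition of the
isomorphisms $U(\fn)\to U(\cP(H))\to\cM(H)$. This proves
Theorem~\ref{thm:main}.\qed

\begin{Rem}
The theorem of~\cite{GLS3} for a connected Cartan matrix $C'$ of finite type
follows as well. Let $C$ be the untwisted affine extension of $C'$, with new
vertex $0$. Extend the symmetrizer by $c_0:=\max_{i\neq 0}c_i$, and extend the
orientation so that $0$ is a sink. The map for $C'$ is then the restriction of
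$\pi_H$ to the degrees $\beta$ with $\beta_0=0$.
\end{Rem}

\end{document}
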